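\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\fd}[1]{\mathsf{#1}}
\newcommand{\new}{\mathbf{new}}
\newcommand{\nul}{\mathbf{null}}
\newcommand{\exec}{\mathsf{exec}}
\newcommand{\scstep}{\mathsf{scstep}}
\newcommand{\Link}{\mathsf{Link}}
\newcommand{\Seal}{\mathsf{Seal}}
\newcommand{\edge}{\mathsf{edge}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\req}{\mathsf{req}}

\title{Precise Flow-Insensitive Pointer Analysis Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A flow-insensitive pointer analysis treats a program as a set of statements that may run in any order and any number of times. Many scalable pointer analyses approximate this model.

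Whether the model can be analysed exactly has remained open. Horwitz showed in 1997 that the task is NP-hard if a statement may contain arbitrarily many dereferences. Chakaravarthy asked in 2003 whether it is decidable in the presence of dynamic allocation.

We show that it is undecidable, already for records with a fixed number of fields and statements with at most one dereference. Without allocation, the problem is PSPACE-complete under the same restrictions. Both proofs are stated in the terms of Featherweight VeriFast: an intermediate execution, in which components are replaced by contracts, is shown to cover the concrete execution.
\end{abstract}

\section*{Introduction}

Compilers and verifiers need to know which objects a variable may point to. This is undecidable even if every branch of the program is assumed feasible \cite{landi,ramalingam}. A standard response is to discard control flow altogether, and to ask what can happen when the statements are executed in an arbitrary order. Andersen's analysis \cite{andersen} computes a sound approximation of the answer in polynomial time.

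The exact answer is called \emph{precise flow-insensitive} points-to information. There is some reason to hope that it is computable. A statement can neither test a pointer nor update two locations at once, and any statement can be skipped or repeated, so there is no evident way to maintain a program counter. Decidability with dynamic allocation was left open by Chakaravarthy \cite{chakaravarthy}, and was still open in the study of Blackshear et al.~\cite{blackshear}. The best lower bound we know of is NP-hardness \cite{horwitz}. Undecidability has been shown only when small blocks of statements are executed as a unit \cite{rinetzky}.

This article proves two results. In both, the number of fields is a fixed constant, and each statement contains at most one dereference.
\begin{itemize}
\item With dynamic allocation, precise flow-insensitive points-to analysis is undecidable (Theorem~\ref{thm:main}).
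\item Without dynamic allocation, it is PSPACE-complete (Theorem~\ref{thm:pspace}).
\end{itemize}
Our programs use records, as do the classical undecidability proofs \cite{landi,ramalingam}. We do not settle the special case in which every memory cell holds a single pointer.

The main difficulty is to control all schedules of the statements, including those that restart an initialisation halfway through a computation. We handle it with gadgets and a forward simulation, stated in the terms that Vogels, Jacobs and Piessens \cite{fvf} use to prove a verifier sound. They insert a \emph{semiconcrete execution}, in which routines are replaced by contracts that consume and produce resources, and they relate it to concrete execution by a refinement. We replace groups of statements by contracts, and use the refinement to prove a reduction sound. The variables themselves resemble resources. We arrange that one variable can change only after the value of another has been given up.

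Section~\ref{sec:lang} introduces programs, and Section~\ref{sec:exec} defines their execution. Section~\ref{sec:sc} builds the statement sets of the reduction and gives their semiconcrete execution. Section~\ref{sec:undec} derives undecidability, and Section~\ref{sec:static} treats programs without allocation. Earlier work is discussed in Section~\ref{sec:related}, and Section~\ref{sec:concl} concludes.

\section{The Programming Language}\label{sec:lang}

We give the syntax first, followed by an example that shows the basic obstacle.

\subsection{Syntax of Programs}

\begin{defi}[Programs]
Let $x,y$ range over variables and $f$ over fields. A \emph{program} is a finite set of statements of the forms
\[
x := \new \qquad x := y \qquad x := y.f \qquad x.f := y .
\]
\end{defi}

These are the usual input forms of Andersen's analysis for a Java-like language. In C they correspond to \texttt{malloc}, assignment, and reading and writing a member of a structure through a pointer.

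\subsection{Example Program}

\begin{exa}\label{ex:naive}
Suppose that the rest of a program can make $p$ point to various objects, and that we want the effect $p.f.h := p$. The obvious attempt is
\[
\{\, x := p,\quad y := x.f,\quad y.h := x \,\}.
\]
It also permits an unwanted effect. With $p=o_1$, execute the first two statements. Then, with $p=o_2$, execute the first and the third. This stores $o_2$ in $o_1.f.h$, because $y$ has kept a stale value.

Now replace $x := p$ by
\[
e := \new,\qquad e.\fd{arg} := p,\qquad y := e,\qquad x := y.\fd{arg},
\]
where the field $\fd{arg}$ is used nowhere else. The variable $x$ can receive a new object only while $y$ points to an object allocated by $e := \new$. So changing $x$ consumes the old value of $y$, and the unwanted store can no longer occur.
\end{exa}

\section{Concrete Execution}\label{sec:exec}

This section defines the behaviour of programs, states the decision problem, and records the proof principle used for both theorems.

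\subsection{States and Outcomes}

A \emph{value} is an object or $\nul$. A \emph{state} consists of a finite set of allocated objects, a value for each variable, and a value for each field of each allocated object. Each object is tagged with the statement that allocated it. In the initial state $\sigma_0$, nothing is allocated and every variable is $\nul$. When the state is clear, we write $x$ and $o.f$ for the corresponding values.

We use the demonic fragment of the outcomes of \cite{fvf}. An \emph{outcome} is a singleton $\langle\sigma\rangle$ or a demonic choice $\bigotimes\Phi$ over a set of outcomes. The empty choice $\top$ represents blocking. An outcome \emph{satisfies} a set $Q$ of states if all its singletons lie in $Q$. It \emph{covers} another outcome, written $\phi\Rrightarrow\phi'$, if $\phi'$ satisfies every set that $\phi$ satisfies.

A \emph{mutator} maps states to outcomes. The composition $C;C'$ passes every result of $C$ to $C'$. The iteration $C^*$ is the demonic choice over all finite repetitions of $C$, including zero.

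\subsection{Execution of Programs}

\begin{defi}[Concrete Execution]
For a statement $c$, the mutator $\exec(c)$ acts as follows.
\begin{itemize}
\item $x := \new$ demonically picks an unallocated object, allocates it with all fields $\nul$, and assigns it to $x$.
\item $x := y$ copies the value of $y$.
\item $x := y.f$ blocks if $y=\nul$, and otherwise assigns $y.f$ to $x$.
\item $x.f := y$ blocks if $x=\nul$, and otherwise overwrites $x.f$ with $y$.
\end{itemize}
For a program $P$, we put $\exec(P)=\bigl(\bigotimes_{c\in P}\exec(c)\bigr)^*$. The states occurring in $\exec(P)(\sigma_0)$ are called \emph{reachable}.
\end{defi}

Treating a null dereference as a no-op would give the same reachable states.

\begin{defi}[The Points-To Problem]
Given a program $P$, a variable $x$ and an allocation statement $c\in P$, decide whether $x$ points to an object allocated by $c$ in some reachable state.
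\end{defi}

Runs can be enumerated up to renaming of objects, so the problem is in $\Sigma^0_1$.

\subsection{Refinement}

A \emph{semiconcrete execution} consists of a second state space, an initial state $S_0$, and a mutator $\scstep$. A semiconcrete state is reachable if it occurs in $\scstep^*(S_0)$. Given a relation $\sigma\triangleleft S$, read ``$\sigma$ refines $S$'', the \emph{refinement mutator} $\kappa$ maps $S$ to the demonic choice over all $\sigma\triangleleft S$.

\begin{lem}[Refinement]\label{lem:ref}
Suppose that $\sigma_0\triangleleft S_0$, and that for every reachable $S$ and every $c\in P$,
\[
(\scstep^*;\kappa)(S)\ \Rrightarrow\ (\kappa;\exec(c))(S).
\]
Then every reachable concrete state refines a reachable semiconcrete state.
\end{lem}

\begin{proof}
Let $Q$ consist of the refinements of the states reachable from $S$. The left-hand side satisfies $Q$, so the right-hand side does too. Thus, if $\sigma\triangleleft S$ and $c$ leads from $\sigma$ to $\sigma'$, then $\sigma'\triangleleft S'$ for some $S'$ reachable from $S$. Conclude by induction on the length of the concrete run.
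\end{proof}

To apply the lemma, it suffices to match each concrete statement by zero or more semiconcrete steps that restore the refinement.

\section{Semiconcrete Execution}\label{sec:sc}

We will simulate a two-counter machine. A counter value will be the depth of an object in a tree, and a configuration will be a pointer from one tree into another. This needs two kinds of \emph{gadget}: one that creates tree nodes, and one that derives new pointers from old ones. We introduce the gadgets, assemble the program, give contracts for the gadgets, and prove the contracts sound.

Throughout Sections~\ref{sec:sc} and~\ref{sec:undec}, $i\in\{1,2\}$ and $j=3-i$.

\subsection{Sealing}

The statements $n := \new$ and $n.\fd{up} := p$ create a node with parent $p$. However, the parent can be changed for as long as $n$ points to the node. A schedule could even allocate just once, and let that object play the part of every node in turn. We must therefore withhold a node from the rest of the program until $n$ has moved on. This calls for a disequality test, which we build from the fact that a field cannot hold two values at once.

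\begin{defi}[The Seal Gadget]
The gadget $\Seal_i$ consists of the statements below. Every variable and field carries the subscript $i$, which we omit in this subsection.
\[
\begin{array}{llll}
r := \new & a := \new & b := \new & n := \new\\
r.\fd{zero} := r & n.\fd{up} := p & p := r & p := p.\fd{down}\\
r.\fd{item} := n & w := r & u := w.\fd{item} & u.\fd{mark} := a\\
b.\fd{cur} := n & n.\fd{mark} := b & u := n.\fd{mark} & w := u.\fd{cur}\\
u := w.\fd{mark} & u.\fd{out} := w & p := a.\fd{out}
\end{array}
\]
No other statement of the program will assign to these variables, or write the fields $\fd{zero}$, $\fd{up}$, $\fd{item}$, $\fd{cur}$, $\fd{mark}$ and $\fd{out}$.

Let $R,A,B,N$ be the sets of objects allocated so far through $r,a,b,n$, respectively. The \emph{sealed} objects are those in $K=R\cup(N\setminus\{n\})$.
\end{defi}

The variable $n$ never returns to an earlier object. Hence $K$ only grows, and the $\fd{up}$ field of a sealed object never changes.

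\begin{exa}[Sealing a Node]\label{ex:seal}
Once $r,a,b$ are non-null, the following run creates a node whose parent is the old value of $p$, and leaves that node in $p$.
\[
\begin{array}{l}
n := \new;\ \ n.\fd{up} := p;\ \ r.\fd{item} := n;\ \ b.\fd{cur} := n;\\
w := r;\ \ u := w.\fd{item};\ \ u.\fd{mark} := a;\\
n := \new;\ \ n.\fd{mark} := b;\ \ u := n.\fd{mark};\ \ w := u.\fd{cur};\\
u := w.\fd{mark};\ \ u.\fd{out} := w;\ \ p := a.\fd{out}
\end{array}
\]
The second line marks the node with $a$, and the third marks the current value of $n$ with $b$. If the second allocation is skipped, the mark $a$ is destroyed, and the last line does not deliver the node.
\end{exa}

No other schedule does better.

\begin{lem}[Sealing]\label{lem:seal}
In every reachable state, if $o\in A$ then $o.\fd{out}$ is $\nul$ or sealed.
\end{lem}

\begin{proof}
By inspection of the statements, the following hold in all reachable states, where we disregard null values.
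\begin{itemize}
\item $w\in R\cup N$ and $u\in N\cup A\cup B$.
\item The field $\fd{item}$ is set only on $R$, and $\fd{cur}$ only on $B$. Both hold objects of $N$.
\item The field $\fd{mark}$ is never set on $R$, and holds objects of $A\cup B$.
\end{itemize}
We show that three further properties are invariant. The condition $n.\fd{mark}\notin A$ counts as true when $n=\nul$.
\begin{enumerate}
\item[(I1)] If $w\in N$ or $u\in B$, then $n.\fd{mark}\notin A$.
\item[(I2)] If $w\in N$, then $u\notin N$.
\item[(I3)] If $w=n\neq\nul$, then $u\notin A$.
\end{enumerate}
They hold initially. Setting $w$ or $u$ to $\nul$ preserves them, as does any statement that changes none of $n$, $w$, $u$ and $n.\fd{mark}$. The remaining cases are these.
\begin{itemize}
\item After $n := \new$, we have $n.\fd{mark}=\nul$ and $w\ne n$.
\item After $n.\fd{mark} := b$, we have $n.\fd{mark}\notin A$.
\item The statement $u.\fd{mark} := a$ matters only if $u=n$. Then $u\notin B$, and $w\notin N$ by (I2).
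\item After $w := r$, we have $w\notin N$, so no premise has become true.
\item The statement $w := u.\fd{cur}$ loads an object only if $u\in B$. Then $n.\fd{mark}\notin A$ by (I1), and $u\notin N\cup A$.
\item The statement $u := w.\fd{item}$ loads an object only if $w\in R$. Then $u\in N$, and all three premises are false.
\item After $u := n.\fd{mark}$, we have $u\notin N$. If $u\in B$, then $n.\fd{mark}\in B$. If $w=n$, then (I1) gives $u\notin A$.
\item The statement $u := w.\fd{mark}$ loads an object only if $w\in N$. Then $n.\fd{mark}\notin A$ by (I1), and the new $u$ is not in $N$. If $w=n$, the new $u$ is $n.\fd{mark}$, which is not in $A$.
\end{itemize}
The field $\fd{out}$ is written only by $u.\fd{out} := w$. If $u\in A$ at that moment, then $w$ is $\nul$ or sealed by (I3). Sealed objects remain sealed.
\end{proof}

\subsection{Linking}

The second gadget generalises Example~\ref{ex:naive}.

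\begin{defi}[The Link Gadget]
A gadget $G=\Link(i,f,g,h)$ has its own variables $e,x,y$ and its own field $\fd{arg}$, which occur nowhere else. It consists of
\[
\begin{array}{llll}
e := \new & e.\fd{arg} := p_i & y := e & x := y.\fd{arg}\\
y := x.f & y := y.g & y.h := x .
\end{array}
\]
The field $g$ may be absent, written $-$. Then $y := y.g$ is omitted, and we call the gadget \emph{short}. The objects allocated through $e$ are the \emph{handles} of $G$, and they form the set $H_G$.
\end{defi}

To \emph{run} the gadget is to execute its statements in the order listed. This has the effect $p_i.f.g.h := p_i$. Other schedules may repeat or skip $y := y.g$, or store into a handle. The contract will allow for these side effects, and the program will make them harmless.

\subsection{The Program}

A two-counter machine has finitely many control states and transitions $t=(q,\mathit{op},i,q')$. The operation $\mathit{op}$ increments counter $i$, decrements it (which requires it to be positive), or tests that it is zero. By Minsky's theorem \cite{minsky}, we can fix a machine with states $\fd{start}$ and $\fd{halt}$ such that
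\[
\{\,\nu\in\mathbb N \mid \fd{halt}\text{ is reachable from the configuration }(\fd{start},\nu,0)\,\}
\]
is $\Sigma^0_1$-complete. We may assume that both counters are zero whenever $\fd{halt}$ is entered.

We use two fields $q_1,q_2$ for each control state $q$, and one field $t$ for each transition $t$. These fields, together with $\fd{up}_i$, $\fd{down}_i$ and $\fd{zero}_i$, are called \emph{public}. For $t=(q,\mathit{op},i,q')$, let $f_t$ be $\fd{up}_i$ for an increment, $\fd{down}_i$ for a decrement, and $\fd{zero}_i$ for a zero test.

\begin{defi}[The Program $P_\nu$]
The program consists of $\Seal_1$ and $\Seal_2$, the gadgets
\[
\begin{array}{lll}
\text{child:} & \Link(i,\fd{up}_i,-,\fd{down}_i) & \text{for each } i,\\
\text{swap:} & \Link(i,q_i,-,q_j) & \text{for each } q \text{ and } i,\\
\text{step:} & \Link(i,f_t,q_i,t) & \text{for each } t=(q,\mathit{op},i,q'),\\
\text{return:} & \Link(j,t,-,q'_i) & \text{for each } t=(q,\mathit{op},i,q'),
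\end{array}
\]
and the statements
\[
z_0 := r_1,\qquad z_{k+1} := z_k.\fd{down}_1\ \ (0\le k<\nu),
\]
\[
z_\nu.\fd{start}_1 := r_2,\qquad \mathit{goal} := r_1.\fd{halt}_1 .
\]
\end{defi}

The set of fields does not depend on $\nu$.

\subsection{Contracts}

Semiconcrete execution forgets the variables and the private fields. It retains the sealed objects, the handles, and the public pointers that have been created between them.

\begin{defi}[Semiconcrete States]
A semiconcrete state $S$ is a finite set of \emph{chunks} of the forms $\fd{root}_i(o)$, $\fd{node}_i(o)$, $\fd{handle}_G(o)$ and $\edge(o,f,o')$, with $f$ public. We write $R_i(S)$ for the objects with a $\fd{root}_i$ chunk, $K_i(S)$ for those with a $\fd{root}_i$ or $\fd{node}_i$ chunk, and $H_G(S)$ for those with a $\fd{handle}_G$ chunk.

For a set $X$ of objects, let $X{\cdot}f=\{o'\mid \edge(o,f,o')\in S,\ o\in X\}$. Let $X{\cdot}g^*$ be the closure of $X$ under $g$-edges, which is $X$ itself if $g$ is absent. An object is \emph{fresh} if it does not occur in $S$.
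\end{defi}

\begin{defi}[Semiconcrete Execution]
Let $S_0=\emptyset$. The mutator $\scstep$ demonically chooses one of the following contracts and its parameters, and adds the chunks produced.
\begin{description}
\item[Root] Pick a fresh $o$. Produce $\fd{root}_i(o)$ and $\edge(o,\fd{zero}_i,o)$.
\item[Node] Pick a fresh $o$. Produce $\fd{node}_i(o)$ and, optionally, one chunk $\edge(o,\fd{up}_i,o')$ with $o'\in K_i(S)$.
\item[Handle] Pick a fresh $o$. Produce $\fd{handle}_G(o)$.
\item[Link] For a gadget $G=\Link(i,f,g,h)$ of $P_\nu$, pick $x\in K_i(S)$ and $y\in(H_G(S)\cup\{x\}{\cdot}f){\cdot}g^*$. Produce $\edge(y,h,x)$.
\item[Input] Pick $o\in R_1(S){\cdot}\fd{down}_1^{\,\nu}$ and $o'\in R_2(S)$. Produce $\edge(o,\fd{start}_1,o')$.
\end{description}
\end{defi}

The following are immediate for reachable $S$. The sets $K_1(S)$, $K_2(S)$ and $H_G(S)$ are pairwise disjoint, and together they contain every object occurring in $S$. Every $\fd{down}_i$-edge ends in $K_i(S)$. Edges labelled $\fd{up}_i$ are produced only by Node, and edges labelled $\fd{zero}_i$ only by Root.

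\subsection{Soundness}

\begin{defi}[Refinement]
We put $\sigma\triangleleft S$ if $\sigma$ is reachable and the following hold.
\begin{enumerate}
\item[(R1)] The sets $R_i$, $K_i$ and $H_G$ of $\sigma$ equal $R_i(S)$, $K_i(S)$ and $H_G(S)$.
\item[(R2)] If $f$ is public and $o.f=o'\ne\nul$, then $\edge(o,f,o')\in S$, unless $(o,f)=(n_i,\fd{up}_i)$.
\item[(R3)] The values $p_i$ and $n_i.\fd{up}_i$ are $\nul$ or in $K_i$. For $G=\Link(i,f,g,h)$, so are its variable $x$ and all values of its field $\fd{arg}$, and that field is non-null only on $H_G$.
\item[(R4)] For $G=\Link(i,f,g,h)$, if its variables $x$ and $y$ are both non-null, then $y\in(H_G\cup\{x\}{\cdot}f){\cdot}g^*$.
\item[(R5)] Each $z_k$ is $\nul$ or in $R_1{\cdot}\fd{down}_1^{\,k}$, and $\mathit{goal}$ is $\nul$ or in $R_1{\cdot}\fd{halt}_1$.
\end{enumerate}
\end{defi}

\begin{lem}[Soundness of Semiconcrete Execution]\label{lem:sc}
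Every reachable state of $P_\nu$ refines a reachable semiconcrete state.
\end{lem}

\begin{proof}
Clearly $\sigma_0\triangleleft S_0$. We check the hypothesis of Lemma~\ref{lem:ref}, one statement at a time. Adding chunks cannot invalidate (R2)--(R5), and neither can assigning or storing $\nul$. Where no contract is named below, $S$ is unchanged.

\emph{Seal gadgets.} The statement $r_i := \new$ is matched by Root, which also provides the edge needed for $r_i.\fd{zero}_i := r_i$.

Consider $n_i := \new$, and suppose that the old value $o$ of $n_i$ is non-null. By (R1), $o$ is fresh for $S$, and it now becomes sealed. Apply Node to $o$, with the edge to $o.\fd{up}_i$ if that value is non-null. This is allowed by (R3), and it restores (R1) and (R2).

The statement $n_i.\fd{up}_i := p_i$ preserves (R3) and falls under the exception in (R2). The three assignments to $p_i$ preserve (R3): roots are sealed, $\fd{down}_i$-edges end in $K_i$, and $a_i.\fd{out}_i$ is sealed by Lemma~\ref{lem:seal}. The other statements do not affect (R1)--(R5).

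\emph{Link gadgets.} The statement $e := \new$ is matched by Handle. The statement $e.\fd{arg} := p_i$ preserves (R3), and $y := e$ preserves (R4). If $x := y.\fd{arg}$ loads an object, then (R3) shows that the object is in $K_i$ and that $y\in H_G$. So (R4) holds for the new $x$.

For $y := x.f$, the object $x$ is sealed, so the exception in (R2) does not apply and the pointer read is an edge of $S$. For $y := y.g$, the same holds because $g$ is never an $\fd{up}$ field. Both therefore preserve (R4). The statement $y.h := x$, with $x\neq\nul$, is matched by Link, whose conditions are (R3) and (R4).

\emph{Remaining statements.} The assignments to $z_k$ and $\mathit{goal}$ preserve (R5), by (R1) and (R2). The statement $z_\nu.\fd{start}_1 := r_2$ is matched by Input.
\end{proof}

\section{Undecidability}\label{sec:undec}

We now relate semiconcrete execution to the machine, and then exhibit a schedule that carries out any given computation of the machine.

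\subsection{Soundness with Respect to the Machine}

In a reachable semiconcrete state, every $o\in K_i(S)$ has a \emph{depth} $d(o)$. A root has depth $0$. A node with an $\fd{up}_i$-edge to $o'$ has depth $d(o')+1$. A node without such an edge has depth $\infty$, and $\infty+1=\infty$. The depth is fixed when the object's chunk is produced.

Write $\Reach_i(q,m,m')$ if $m$ and $m'$ are finite and the machine, started in $(\fd{start},\nu,0)$, can reach state $q$ with $m$ in counter $i$ and $m'$ in counter $j$. Thus $\Reach_i(q,m,m')$ is equivalent to $\Reach_j(q,m',m)$.

\begin{lem}[Meaning of Edges]\label{lem:edges}
Let $S$ be reachable.
\begin{enumerate}
\item If $\edge(o,\fd{down}_i,o')\in S$ and $o\in K_i$, then $o'\in K_i$ and $d(o')=d(o)+1$.
\item If $\edge(o,q_i,o')\in S$, then either $o$ is a handle of a short gadget, or $o\in K_i$, $o'\in K_j$ and $\Reach_i(q,d(o),d(o'))$.
\item Let $t=(q,\mathit{op},i,q')$. If $\edge(o,t,o')\in S$, then $o'\in K_i$. If moreover $o\in K_j$, then $\Reach_i(q',d(o'),d(o))$.
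\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the semiconcrete run. Only Link and Input produce edges with these labels. In the Link cases, $x$ and $y$ are the parameters of the contract.

\emph{Child.} Either $y$ is a handle, or there is an $\fd{up}_i$-edge from $x$ to $y$. This gives (1).

\emph{Swap.} Here $x\in K_i$, and the new edge is $\edge(y,q_j,x)$. Either $y$ is a handle of this short gadget, or $\edge(x,q_i,y)\in S$. In the second case, (2) gives $y\in K_j$ and $\Reach_i(q,d(x),d(y))$. This is (2) for the new edge.

\emph{Step.} Here $x\in K_i$ and $y\in(H_G\cup\{x\}{\cdot}f_t){\cdot}q_i^*$, and the new edge is $\edge(y,t,x)$. Suppose that $y\in K_j$.

The gadget is not short, so by (2) no $q_i$-edge leaves $H_G$. Hence the path to $y$ begins at some $x'\in\{x\}{\cdot}f_t$, and $x'\in K_i$. By (2), a $q_i$-edge leaving $K_i$ ends in $K_j$, and no $q_i$-edge leaves $K_j$. So the path has exactly one edge, and $\Reach_i(q,d(x'),d(y))$ holds. In particular, $d(x')$ is finite. There are three cases.
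\begin{itemize}
\item For an increment, $f_t=\fd{up}_i$, so $d(x)=d(x')+1$.
\item For a decrement, $f_t=\fd{down}_i$, so $d(x')=d(x)+1$ by (1).
\item For a zero test, $f_t=\fd{zero}_i$, so $x=x'$ is a root and has depth $0$.
\end{itemize}
In each case $t$ is enabled and changes counter $i$ from $d(x')$ to $d(x)$. Therefore $\Reach_i(q',d(x),d(y))$, which gives (3).

\emph{Return.} Here $x\in K_j$, and the new edge is $\edge(y,q'_i,x)$. Either $y$ is a handle of this short gadget, or $\edge(x,t,y)\in S$. In the second case, (3) gives $y\in K_i$ and $\Reach_i(q',d(y),d(x))$. This is (2) for the new edge.

\emph{Input.} By (1), the new edge starts at an object of $K_1$ of depth $\nu$. It ends at a root in $K_2$, and $\Reach_1(\fd{start},\nu,0)$ holds. This gives (2).
\end{proof}

\subsection{Completeness}

\begin{lem}[Completeness]\label{lem:complete}
If the machine reaches $\fd{halt}$ from $(\fd{start},\nu,0)$, then $P_\nu$ has a reachable state in which $\mathit{goal}=r_2\neq\nul$.
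\end{lem}

\begin{proof}
Let $L$ bound the counter values in a halting computation. For each $i$, allocate $r_i,a_i,b_i$ once, and execute $r_i.\fd{zero}_i := r_i$ and $p_i := r_i$. Then, $L$ times, perform the run of Example~\ref{ex:seal} and run the child gadget. This builds objects $o^i_0=r_i,o^i_1,\dots,o^i_L$ with
\[
o^i_{m+1}.\fd{up}_i=o^i_m \qquad\text{and}\qquad o^i_m.\fd{down}_i=o^i_{m+1}.
\]
From now on we can set $p_i$ to any $o^i_m$, using $p_i := r_i$ and $p_i := p_i.\fd{down}_i$.

Say that a configuration $(q,m_1,m_2)$ is \emph{stored} if $o^1_{m_1}.q_1=o^2_{m_2}$ and $o^2_{m_2}.q_2=o^1_{m_1}$. The assignments to $z_0,\dots,z_\nu$, the store to $\fd{start}_1$, and one run of a swap gadget store the initial configuration.

Suppose that the current configuration is stored, and that the next transition $t=(q,\mathit{op},i,q')$ changes counter $i$ from $m$ to $m^*$ while counter $j$ holds $m'$. Then $o^i_{m^*}.f_t=o^i_m$. Running the step gadget with $p_i=o^i_{m^*}$ sets $o^j_{m'}.t=o^i_{m^*}$. Running the return gadget with $p_j=o^j_{m'}$ sets $o^i_{m^*}.q'_i=o^j_{m'}$. A run of the swap gadget for $q'_i$ then stores the next configuration.

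Eventually $(\fd{halt},0,0)$ is stored, and $\mathit{goal} := r_1.\fd{halt}_1$ loads $r_2$.
\end{proof}

\subsection{The Main Theorem}

\begin{thm}\label{thm:main}
The points-to problem is $\Sigma^0_1$-complete, and hence undecidable. This holds for a fixed finite set of fields.
\end{thm}

\begin{proof}
Ask whether $\mathit{goal}$ may point to an object allocated by $r_2 := \new$ in $P_\nu$. If the machine halts on $\nu$, the answer is yes by Lemma~\ref{lem:complete}. Conversely, suppose that $\mathit{goal}$ is non-null in a reachable state. By Lemma~\ref{lem:sc} and (R5), some reachable semiconcrete state has a $\fd{halt}_1$-edge leaving $R_1$. By Lemma~\ref{lem:edges}(2), the machine halts.
\end{proof}

\begin{cor}
\leavevmode
\begin{enumerate}
\item It is undecidable whether two variables may point to the same object in a reachable state.
\item No computable function of the program size bounds the length of a shortest run witnessing a points-to fact.
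\item It is undecidable whether a points-to fact reported by Andersen's analysis holds in some reachable state.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), use the variables $\mathit{goal}$ and $r_2$. A bound as in (2) would decide the points-to problem by exhaustive search. A procedure for (3) would decide it too, because Andersen's analysis is computable and reports every fact that holds.
\end{proof}

\section{Programs without Allocation}\label{sec:static}

We now remove $x := \new$. Instead, a program declares finitely many \emph{static} objects, whose fields are initially $\nul$, and may contain statements $x := \&o$ that make $x$ point to a static object $o$. The question is whether a given variable may point to a given static object.

The previous construction keeps old configurations in the heap, which is harmless when memory is unbounded. Here memory must be reused, so the schedule has to be forced to erase old information. We again proceed through a semiconcrete execution. This time its contracts produce and consume \emph{permissions} to write.

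\subsection{Door Programs}

\begin{defi}[Door Programs]
A \emph{door program} consists of a finite set of \emph{doors} and a finite directed graph of \emph{locations}, with a start location $\ell_0$. An edge is either plain, or labelled $\fd{open}?(D)$ or $\fd{closed}?(D)$ for a door $D$. Each door occurs in exactly one label of each kind. Each location $\ell$ has a set $\req(\ell)$ of doors.

A semiconcrete state is a triple $(\ell,O,\Pi)$ of a location, a set of open doors, and a set of permissions, which are also doors. The initial state is $(\ell_0,\emptyset,\emptyset)$. The mutator $\scstep$ demonically chooses among the following.
\begin{description}
\item[Move] Follow an edge from $\ell$. The label $\fd{open}?(D)$ requires $D\in O$, and $\fd{closed}?(D)$ requires $D\notin O$.
\item[Restart] Go to $\ell_0$, keeping $O$ and $\Pi$.
\item[Request] Add a door of $\req(\ell)$ to $\Pi$.
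\item[Close] Remove a door from $O$.
\item[Fire] Pick $D\in\Pi$, add it to $O$, and replace $\Pi$ by $\{D\}$.
\end{description}
A run is \emph{prompt} if it uses no Restart and every Fire directly follows a Request for the same door.
\end{defi}

A permission may thus be used long after it was produced. However, using one permission consumes all the others.

\subsection{Implementing Door Programs}

The static objects are the locations, the doors, a \emph{key} $K_D$ and a \emph{ticket} $T_D$ for each door $D$, an \emph{edge object} for each edge that is plain or labelled $\fd{open}?$, and one further object $e_*$.

Each static object $o$ has a variable $c_o$, assigned only by $c_o := \&o$. By the \emph{entry} $o.f\mapsto o'$ we mean the statement $c_o.f := c_{o'}$. The program contains these entries:
\[
\begin{array}{ll}
e_*.\fd b\mapsto\ell_0, & \\
\ell.\fd a\mapsto e,\quad e.\fd b\mapsto\ell' & \text{for a plain edge $e$ from $\ell$ to $\ell'$},\\
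\ell.\fd a\mapsto e,\quad e.\fd b\mapsto D,\quad K_D.\fd b\mapsto\ell' & \text{for an $\fd{open}?(D)$ edge $e$ from $\ell$ to $\ell'$},\\
\ell.\fd a\mapsto D,\quad D.\fd v\mapsto\ell' & \text{for a $\fd{closed}?(D)$ edge from $\ell$ to $\ell'$},\\
\ell.\fd t\mapsto T_D & \text{for } D\in\req(\ell),\\
T_D.\fd{key}\mapsto K_D,\quad K_D.\fd{door}\mapsto D & \text{for each door } D .
\end{array}
\]
It also contains nine statements over four further variables:
\[
\begin{array}{lllll}
d := \&e_* & d := c.\fd a & c := d.\fd b & d := c.\fd v & c := d.\fd v\\
y := c.\fd t & x := y.\fd{key} & y := x.\fd{door} & y.\fd v := x .
\end{array}
\]
The variables $c$ and $d$ together hold the current location. A door $D$ is open when $D.\fd v=K_D$. The variables $x$ and $y$ are protected against mixing as in Example~\ref{ex:naive}.

\begin{lem}[Implementation]\label{lem:impl}
If $c$ may point to a location $\ell$, then some run of the door program reaches $\ell$. If a prompt run reaches $\ell$, then $c$ may point to $\ell$.
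\end{lem}

\begin{proof}
By inspection, the following hold in reachable states. Fields other than $\fd v$ hold $\nul$ or the value of one of their entries. The variable $y$ is $\nul$, a ticket or a door, and $x$ is $\nul$ or a key. The field $\fd v$ is set only on tickets and doors.

Let $\sigma\triangleleft(\ell,O,\Pi)$ mean that $\sigma$ is reachable and the following hold.
\begin{enumerate}
\item[(D1)] Each $D.\fd v$ is $\nul$, $K_D$, or the end of the $\fd{closed}?(D)$ edge. Moreover, $O=\{D\mid D.\fd v=K_D\}$.
\item[(D2)] If $y\in\{T_D,D\}$ or $x=K_D$, then $D\in\Pi$. If $y=D$, then $x\in\{K_D,\nul\}$.
\item[(D3)] The variable $c$ is $\nul$, a key, the location $\ell$, or a door whose $\fd{open}?$ edge starts or ends at $\ell$.
\item[(D4)] The variable $d$ is $\nul$, a location, $e_*$, the object of an edge that starts or ends at $\ell$, a door whose $\fd{closed}?$ edge starts or ends at $\ell$, or a key $K_D$ such that the $\fd{open}?(D)$ edge ends at $\ell$.
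\end{enumerate}
These hold initially. We check the hypothesis of Lemma~\ref{lem:ref}. Loading $\nul$ needs no semiconcrete step, so we assume that each load yields an object.

The statements $c_o := \&o$ and $d := \&e_*$ need no step. Nor do the entries, except that $D.\fd v\mapsto\ell'$ is matched by Close if $D$ was open.

For $d := c.\fd a$, we have $c=\ell$ by (D3), and the new $d$ satisfies (D4).

For $c := d.\fd b$, there are four cases. If $d=e_*$, apply Restart. If $d$ is a plain edge, apply Move along it, unless it already ends at $\ell$. If $d$ is an $\fd{open}?(D)$ edge, then $c$ becomes $D$ and no step is needed. If $d$ is a key, then $c$ becomes $\ell$ by (D4). In each case (D3) and (D4) hold afterwards.

For $d := c.\fd v$, the object $c$ is a door $D$. If a location is loaded, no step is needed. If $K_D$ is loaded, then $D\in O$. Apply Move along the $\fd{open}?(D)$ edge, unless it already ends at $\ell$.

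For $c := d.\fd v$, the object $d$ is a door $D$. If $K_D$ is loaded, no step is needed. Otherwise the end of the $\fd{closed}?(D)$ edge is loaded, and $D\notin O$. Apply Move along that edge, unless it already ends at $\ell$.

For $y := c.\fd t$, we have $c=\ell$, and we apply Request. The statement $x := y.\fd{key}$ requires $y$ to be a ticket, so it preserves (D2). So does $y := x.\fd{door}$.

Finally, $y.\fd v := x$ needs no step if $y$ is a ticket. Let $y=D$. If $x=\nul$, apply Close when $D$ was open. Otherwise $x=K_D$ and $D\in\Pi$ by (D2), and we apply Fire. Condition (D2) still holds, because $x$ and $y$ both refer to $D$.

The first claim now follows from Lemma~\ref{lem:ref} and (D3).

For the second, initialise all $c_o$, and execute each entry just before it is needed. The statements $d := \&e_*;\ c := d.\fd b$ set $c=\ell_0$. We then replay the prompt run, keeping $c$ equal to the current location and $D.\fd v=K_D$ exactly for the open doors:
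\[
\begin{array}{ll}
\text{plain edge:} & d := c.\fd a;\ c := d.\fd b\\
\fd{open}?(D)\text{ edge:} & d := c.\fd a;\ c := d.\fd b;\ d := c.\fd v;\ c := d.\fd b\\
\fd{closed}?(D)\text{ edge:} & D.\fd v\mapsto\ell';\ d := c.\fd a;\ c := d.\fd v\\
\text{Close:} & D.\fd v\mapsto\ell'\\
\text{Request, then Fire:} & y := c.\fd t;\ x := y.\fd{key};\ y := x.\fd{door};\ y.\fd v := x .
\end{array}
\]
Here $\ell'$ is the end of the $\fd{closed}?(D)$ edge. A Request that is not followed by Fire is ignored.
\end{proof}

\subsection{Computing with Doors}

We reduce from the following problem. Given are a finite alphabet $\Gamma$, a word $\gamma^0\in\Gamma^n$, functions $\delta_m:\Gamma^3\to\Gamma$ for $m\in\mathbb Z/n\mathbb Z$, and a \emph{target} pair $(m_*,\alpha_*)$. Put
\[
\gamma^{\tau+1}_m=\delta_m(\gamma^\tau_{m-1},\gamma^\tau_m,\gamma^\tau_{m+1}).
\]
A \emph{literal} $(m,\alpha)$ \emph{holds at time} $\tau$ if $\gamma^\tau_m=\alpha$. The question is whether the target holds at some time $\tau\ge1$. This is PSPACE-hard, since the words $\gamma^\tau$ can encode the successive configurations of a deterministic linear bounded automaton.

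A \emph{rule} $\rho=(m,\alpha_1,\alpha_2,\alpha_3)$ has the premises $(m-1,\alpha_1)$, $(m,\alpha_2)$, $(m+1,\alpha_3)$, and the conclusion $(m,\delta_m(\alpha_1,\alpha_2,\alpha_3))$. For $\beta\in\{0,1\}$, \emph{bank} $\beta$ consists of the doors $(\beta,\rho,k)$ with $k\in\{1,2,3\}$. The door $(\beta,\rho,k)$ \emph{stands for} the $k$th premise of $\rho$. There are two further doors, $F_0$ and $F_1$.

The door program alternates between two phases. Phase $\beta$ disposes of stale permissions, empties bank $\beta$, and refills it from the other bank. The start location is $s_0$, and the edges are as follows.
\begin{itemize}
\item There is a path
\[
s_\beta\xrightarrow{\fd{closed}?(F_\beta)}s'_\beta\xrightarrow{\fd{open}?(F_\beta)}s''_\beta\xrightarrow{\fd{closed}?(D_1)}\cdots\xrightarrow{\fd{closed}?(D_r)}z_\beta ,
\]
where $D_1,\dots,D_r$ are the doors of bank $\beta$. We put $\req(s'_\beta)=\{F_\beta\}$.
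\item There are plain edges $z_\beta\to h_\beta\to s_{1-\beta}$.
\item For each rule $\rho$, there is a path from $h_\beta$ to a location $g_{\beta,\rho}$ with the three labels $\fd{open}?(1-\beta,\rho,k)$, $k=1,2,3$, followed by a plain edge back to $h_\beta$. The set $\req(g_{\beta,\rho})$ consists of the doors of bank $\beta$ that stand for the conclusion of $\rho$. If that conclusion is the target, there is also a plain edge $g_{\beta,\rho}\to\mathit{accept}$.
\item There are plain edges $z_0\to\mathit{init}\to s_1$. The set $\req(\mathit{init})$ consists of the doors of bank $0$ that stand for literals holding at time $0$.
\end{itemize}
All other request sets are empty. Each door is tested by exactly one edge of each kind, as required.

\begin{lem}[Correctness of the Door Program]\label{lem:doors}
If some run reaches $\mathit{accept}$, then the target holds at some time $\tau\geq1$. If the target holds at some time $\tau\ge1$, then a prompt run reaches $\mathit{accept}$.
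\end{lem}

\begin{proof}
Along any run we maintain times $\tau_0,\tau_1$, initially $0$, such that
\begin{center}
$(\ast)$\quad every door of bank $\beta$ in $O\cup\Pi$ stands for a literal that holds at time $\tau_\beta$.
\end{center}
We also maintain the following conditions, depending on the location.
\begin{enumerate}
\item[(a)] At $s'_\beta$: if $F_\beta\in O$, then $\Pi\subseteq\{F_\beta\}$.
\item[(b)] From $s''_\beta$ to $z_\beta$: $\Pi\subseteq\{F_\beta\}$, and the doors $D_k$ already tested on this path are not in $O$.
\item[(c)] At $\mathit{init}$: $\tau_0=0$.
\item[(d)] At $h_\beta$ and on its rule paths: $\tau_\beta=\tau_{1-\beta}+1$, and the premises already tested on the current path hold at time $\tau_{1-\beta}$.
\end{enumerate}
Close and Fire do not enlarge $O\cup\Pi$, so they preserve $(\ast)$. Restart leads to $s_0$, where only $(\ast)$ is required.

Condition (a) holds on arrival at $s'_\beta$, because $F_\beta\notin O$. The only Request there adds $F_\beta$. Firing $F_\beta$ makes $\Pi=\{F_\beta\}$. Firing another door is possible only while $F_\beta\notin O$, and leaves it so. Hence (a) is preserved, and passing $\fd{open}?(F_\beta)$ establishes (b). There are no requests on the path to $z_\beta$, so only $F_\beta$ can fire there, and (b) is preserved.

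At $z_\beta$, no door of bank $\beta$ lies in $O\cup\Pi$. On leaving $z_\beta$ we may therefore redefine $\tau_\beta$ so as to establish (c) or (d), without violating $(\ast)$. Passing $\fd{open}?(1-\beta,\rho,k)$ preserves (d), by $(\ast)$. At $g_{\beta,\rho}$, all premises of $\rho$ hold at time $\tau_{1-\beta}$, so its conclusion holds at time $\tau_\beta\ge1$. Requests at $g_{\beta,\rho}$ thus preserve $(\ast)$, as do requests at $\mathit{init}$. Since $\mathit{accept}$ is entered only from a location $g_{\beta,\rho}$ whose conclusion is the target, the first claim follows.

For the second claim, traverse each path from $s_\beta$ to $z_\beta$ by closing doors as needed, and by requesting and firing $F_\beta$ at $s'_\beta$. The first time, continue through $\mathit{init}$ and open all doors requested there. In each later phase, follow for every position $m$ the rule whose premises hold at the previous time, and open all doors requested at its end. By induction, after phase number $\tau$, counted from $0$, the open doors of the bank just filled are those that stand for literals holding at time $\tau$. If the target holds at time $\tau\ge1$, the run can enter $\mathit{accept}$ during phase number $\tau$.
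\end{proof}

\begin{thm}\label{thm:pspace}
For programs without allocation, the points-to problem is PSPACE-complete. Hardness holds with six fields.
\end{thm}

\begin{proof}
A state has polynomial size, so a run can be guessed in polynomial space, and Savitch's theorem gives membership. For hardness, the door program and its implementation are computable in polynomial time. By Lemmas~\ref{lem:impl} and~\ref{lem:doors}, $c$ may point to $\mathit{accept}$ exactly when the target holds at some time $\tau\ge1$. The fields used are $\fd a$, $\fd b$, $\fd v$, $\fd t$, $\fd{key}$ and $\fd{door}$.
\end{proof}

The upper bound is unaffected if statements may contain arbitrarily many dereferences.

\section{Related work}\label{sec:related}

\subsection{Flow-sensitive analysis}

Landi \cite{landi} and Ramalingam \cite{ramalingam} proved that precise may-alias analysis is undecidable for programs with control flow, dynamic allocation and records. Chakaravarthy \cite{chakaravarthy} extended this to scalar variables. These reductions use control flow to sequence their updates.

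The closest earlier lower bounds are those of Rinetzky, Ramalingam, Sagiv and Yahav \cite{rinetzky}. They consider \emph{partially} flow-sensitive analyses, in which blocks containing a few reads and writes are executed as units. They show that a small amount of such sequencing already makes the problem as hard as flow-sensitive analysis, with or without allocation. Theorems~\ref{thm:main} and~\ref{thm:pspace} reach undecidability and PSPACE-hardness with no sequencing at all.

\subsection{Flow-insensitive analysis}

Horwitz \cite{horwitz} proved NP-hardness without allocation, using unboundedly long chains of dereferences. Chakaravarthy \cite{chakaravarthy} gave a polynomial-time algorithm for well-typed scalar programs without allocation. Blackshear, Chang, Sankaranarayanan and Sridharan \cite{blackshear} search for witnessing runs in order to refine the result of Andersen's analysis \cite{andersen}. Theorem~\ref{thm:main} shows that, with allocation and records, no such refinement can be both exact and always terminating.

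The results of Horwitz and Chakaravarthy concern scalar variables, whereas ours need records. They are therefore strengthened here in the complexity obtained and in the dereference depth, but not in the number of fields.

\subsection{Proof techniques}

Outcomes, coverage, semiconcrete execution over chunks, and the refinement mutator are taken from Featherweight VeriFast \cite{fvf}, whose outcomes in turn go back to Dijkstra's predicate transformers \cite{dijkstra}. Lemma~\ref{lem:ref} is the usual forward simulation argument, stated in those terms. The view of variables as resources appears in separation logic in the work of Bornat, Calcagno and Yang \cite{bornat}.

Doors that can be opened, closed and traversed are a standard tool in PSPACE-hardness proofs for motion planning \cite{aloupis}. Our door programs must also tolerate restarts and delayed opening, which is the purpose of the two banks and of the doors $F_\beta$.

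\section{Conclusion}\label{sec:concl}

For programs with records, discarding control flow does not make exact pointer analysis tractable. The problem is undecidable with allocation and PSPACE-complete without it, even if each statement contains at most one dereference. Competition for a few variables and fields is enough to enforce the sequencing that the reductions need.

The case of a single field remains open. Our gadgets rely on fields that are set on some objects and not on others, and we see no way to obtain this effect when each cell holds only one pointer.

\begin{thebibliography}{99}

\bibitem{aloupis} G.~Aloupis, E.~D. Demaine, A.~Guo and G.~Viglietta. Classic Nintendo games are (computationally) hard. \emph{Theoretical Computer Science} 586, 2015.

\bibitem{andersen} L.~O. Andersen. \emph{Program Analysis and Specialization for the C Programming Language}. PhD thesis, University of Copenhagen, 1994.

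\bibitem{blackshear} S.~Blackshear, B.-Y.~E. Chang, S.~Sankaranarayanan and M.~Sridharan. The flow-insensitive precision of Andersen's analysis in practice. In \emph{SAS}, 2011.

\bibitem{bornat} R.~Bornat, C.~Calcagno and H.~Yang. Variables as resource in separation logic. \emph{Electronic Notes in Theoretical Computer Science} 155, 2006.

\bibitem{chakaravarthy} V.~T. Chakaravarthy. New results on the computability and complexity of points-to analysis. In \emph{POPL}, 2003.

\bibitem{dijkstra} E.~W. Dijkstra. Guarded commands, nondeterminacy and formal derivation of programs. \emph{Communications of the ACM} 18(8), 1975.

\bibitem{horwitz} S.~Horwitz. Precise flow-insensitive may-alias analysis is NP-hard. \emph{ACM Transactions on Programming Languages and Systems} 19(1), 1997.

\bibitem{landi} W.~Landi. Undecidability of static analysis. \emph{ACM Letters on Programming Languages and Systems} 1(4), 1992.

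\bibitem{minsky} M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{ramalingam} G.~Ramalingam. The undecidability of aliasing. \emph{ACM Transactions on Programming Languages and Systems} 16(5), 1994.

\bibitem{rinetzky} N.~Rinetzky, G.~Ramalingam, M.~Sagiv and E.~Yahav. On the complexity of partially-flow-sensitive alias analysis. \emph{ACM Transactions on Programming Languages and Systems} 30(3), 2008.

\bibitem{fvf} F.~Vogels, B.~Jacobs and F.~Piessens. Featherweight VeriFast. \emph{Logical Methods in Computer Science} 11(3:19), 2015.

\end{thebibliography}

\end{document}
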